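\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{\bf A short proof of the rigidity and modularity\\
of vertex tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple, self-contragredient, rational and $C_2$-cofinite
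vertex operator algebra of CFT type. We give a short proof of Huang's
theorem that the $V$-modules form a modular tensor category. From the
theory of vertex operator algebras we need only the genus-zero tensor
product theory and Zhu's theorem on one-point functions. We use neither
the Verlinde formula nor any convergence or modular invariance theorem
for traces of intertwining operators. Rigidity follows from a
triangular matrix of module maps, which shortens an argument of Etingof
and Penneys. Nondegeneracy follows from an elementary criterion for a
formal series to be elliptic.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper gives a new proof of the following theorem of Huang
\cite{H6}: for a vertex operator algebra $V$ satisfying the three
conditions listed in Section 1, the braided tensor category of
$V$-modules is rigid, ribbon and nondegenerate.

The theorem goes back to the work of Verlinde \cite{V} and of Moore and
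Seiberg \cite{MS} on rational conformal field theory. The braided
tensor category was constructed by Huang and Lepowsky \cite{HL} and
Huang \cite{H1,H3}. To prove that it is modular, Huang first
established the convergence, analytic continuation and modular
invariance of traces of products of intertwining operators \cite{H4}.
From these he derived the Moore--Seiberg formulas and the Verlinde
conjecture \cite{H5}, and then rigidity and nondegeneracy \cite{H6}.

Both halves of the theorem have since received other proofs. Etingof
and Penneys \cite{EP} found that rigidity has a purely categorical
reason: if an irreducible module $X$ were not rigid, the $n!$
permutation braids would act linearly independently on
$X^{\boxtimes n}$. McRae \cite{M1} showed, without assuming
semisimplicity, that rigidity implies nondegeneracy, and the method of
\cite{EP} has now been extended to that generality \cite{M2}. The proof
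in \cite{M1} still relies on the convergence and analytic continuation
of genus-one two-point functions of intertwining operators. Damiolini
and Woike \cite{DW} obtain a modular tensor category from \cite{EP} and
the factorization and sewing of conformal blocks; they leave open its
comparison with the Huang--Lepowsky category. Thus the shortest
earlier proof known to us combines \cite{EP} with the analytic theory
of \cite{H4} and the calculations of \cite{M1} or \cite{H5,H6}.

Here we shorten the first half and remove that analytic theory from the
second. For rigidity, we show that if $X$ were not rigid, then
$X'\boxtimes X\boxtimes X^{\boxtimes n}$ would contain $n+1$ copies of
$X^{\boxtimes n}$, which is impossible for large $n$. Only one strand
is moved, so no combinatorics of the braid group is needed.

For nondegeneracy, we must show that an irreducible module $X$ having
trivial monodromy with all modules is isomorphic to $V$. For such an
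$X$, the genus-one two-point functions are formal $q$-series with
\emph{rational functions} as coefficients. By Zhu's theorem \cite{Z},
their Laurent coefficients along the diagonal are modular forms. The
new observation (Proposition \ref{elliptic}) is that these two
properties, together with the obvious bounds on poles, already force a
formal series to be elliptic. Ellipticity and the cyclic property of
traces then identify a trace over $V$ with a trace over $X'$, whence
$X'\cong V$. No genus-one differential equation is needed, and no
fusing or braiding matrix is calculated.

Several ideas are borrowed. That a vanishing zigzag forces tensor
powers to grow too fast is the idea of \cite{EP}. Comparing transport
along the two cycles of a torus is the method of \cite{V,MS,H5}; see
also \cite{CM}. We follow \cite{M1} in reducing to transparent modules
and in finishing with the linear independence of one-point functions.
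Lemma \ref{constant} combines the classical use of Hankel determinants
by Borel, P\'olya and Dwork (see \cite{Dw}) with a maximum principle
estimate of the kind used by Siegel to bound dimensions of spaces of
modular forms. For Hankel determinants of modular forms see \cite{Mi},
and for a result of similar flavor on formal Fourier--Jacobi series see
\cite{BR}.

Section 1 states what we use from the tensor product theory. Section 2
states Zhu's theorem and proves the criterion for ellipticity. Rigidity
is proved in Section 3. The balancing axioms, nondegeneracy and the
main theorem are proved in Section 4.

\section{Review of tensor products and intertwining operators}

Throughout, $V$ is a simple vertex operator algebra of central charge
$c$ such that:
\begin{enumerate}
\item $V=\bigoplus_{n\ge 0}V_{(n)}$ with $V_{(0)}=\C\mathbf{1}$, and
the contragredient module $V'$ is isomorphic to $V$;
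\item all $\N$-gradable weak $V$-modules are completely reducible;
\item $\dim V/C_2(V)<\infty$.
\end{enumerate}
There are finitely many irreducible $V$-modules up to isomorphism, and
every $V$-module is a finite direct sum of them (see \cite{DLM}). Let
$\A$ be a set of representatives containing $V$. The contragredient of
an irreducible module is irreducible and has the same weights
\cite{FHL}. We write $P_t$ for the projection of a module onto its
subspace of weight $t$.

The next two theorems summarize the genus-zero theory of
\cite{HL,H1,H2,H3}. This theory defines the category in question, and
it is also the starting point of \cite{H6}.

\begin{thm}\label{btc}
The $V$-modules form a $\C$-linear braided tensor category with tensor
product $\boxtimes$, unit $V$ and braiding $\cC$. For modules $W_1$ and
$W_2$ there is an intertwining operator $\Y_\boxtimes$ of type
$\binom{W_1\boxtimes W_2}{W_1\,W_2}$ whose coefficients span
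$W_1\boxtimes W_2$, and every intertwining operator of type
$\binom{W_3}{W_1\,W_2}$ is $f\circ\Y_\boxtimes$ for a unique module map
$f$. The double braiding $\cC^2=\cC_{W_2,W_1}\circ\cC_{W_1,W_2}$
multiplies the coefficient of $x^t$ in $\Y_\boxtimes(u_1,x)u_2$ by
$e^{2\pi it}$.
\end{thm}

Fix modules $W_1$, $W_2$ and $M$. For $u_1\in W_1$, $u_2\in W_2$,
$m\in M$, $m'\in M'$ and intertwining operators of the appropriate
types, consider the series
\begin{align}
&\langle m',\Y(\Y_\boxtimes(u_1,\zeta-1)u_2,1)m\rangle,
 &&0<|\zeta-1|<1,\label{at1}\\
&\langle m',\Y_1(u_1,\zeta)\Y_2(u_2,1)m\rangle,
 &&|\zeta|>1,\label{atinf}\\
&\langle m',\Y_3(u_2,1)\Y_4(u_1,\zeta)m\rangle,
 &&0<|\zeta|<1.\label{at0}
\end{align}

\begin{thm}[Associativity and commutativity]\label{duality}
Each of these series converges absolutely in the indicated region and
continues analytically along all paths in $\C\setminus\{0,1\}$. Given
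the intertwining operators in any one of the three, those in the other
two can be chosen, independently of the vectors, so that for
$\operatorname{Im}\zeta>0$ the three sums (taken with principal
branches) are restrictions of a single analytic function. The
intermediate module in \eqref{atinf} can be taken to be
$W_2\boxtimes M$.
\end{thm}

\section{Modular transformations and formal elliptic functions}

Let $q^s=e^{2\pi is\tau}$ for $\tau$ in the upper half plane $\HH$. If
$O$ maps a module $M$ to its algebraic completion, $\tr_M Oq^{L(0)}$
denotes the formal series $\sum_s\tr(P_sO|_{M_{(s)}})\,q^s$. For
$v\in V$, put
\[
Z_M(v,\tau)=\tr_M Y_M(v,1)q^{L(0)-c/24}.
\]
For a power series $g(t)=\sum_{n\ge0}g_nt^n$, write
$L\{g(t)\}=\sum_{n\ge 0} g_nL(n-1)$. Zhu's grading operator is
\[
L[0]=L\{(1+t)\log(1+t)\}=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots.
\]
Since $L[0]-L(0)$ lowers weights, $L[0]$ is diagonalizable on every
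module, with the same eigenvalues as $L(0)$. The only genus-one result
that we quote is the following theorem of Zhu \cite[Section 5.3]{Z}, in
the form proved by Dong, Li and Mason \cite{DLM}. Its last assertion is
\cite[Theorem 11.3]{DLM}, which is based on \cite{AM}.

\begin{thm}\label{zhu}
The series $Z_M(v,\tau)$, $M\in\A$, converge on $\HH$ and are linearly
independent as functions on $V\times\HH$. There is a complex matrix $S$
such that
\[
Z_M(v,-1/\tau)=\tau^k\sum_{N\in\A}S_{MN}Z_N(v,\tau)
\qquad\text{whenever } L[0]v=kv.
\]
The central charge and the weights of all $V$-modules are rational.
\end{thm}

The rest of this section does not involve $V$. We call a formal series
\[
F=q^s\sum_{n\ge0}R_n(\zeta)q^n,\qquad s\in\Q,\quad
R_n\in\C[\zeta,\zeta^{-1},(\zeta-1)^{-1}],
\]
\emph{tame} if there is a constant $C$ such that the poles of $R_n$ at
$1$, $0$ and $\infty$ have orders at most $C$, $n+C$ and $n+C$,
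respectively. Products of tame series are tame. Let $\cR$ be the
integral domain generated by the tame series and $\zeta^{1/2}$ inside
the field of Puiseux series in $q$ over $\C(\zeta^{1/2})$.

For $F\in\cR$ we define two formal series in variables $q_1$ and $q_2$:
\begin{align*}
\alpha F:&\quad\text{expand the coefficients of $F$ at $\zeta=\infty$,
 then put $q=q_1q_2$, $\zeta=q_2^{-1}$;}\\
\beta F:&\quad\text{expand the coefficients of $F$ at $\zeta=0$,
 then put $q=q_1q_2$, $\zeta=q_1$.}
\end{align*}
By the bounds on the poles, the exponents of $q_1$ and $q_2$ are
bounded below. Distinct monomials in $q$ and $\zeta$ remain distinct.
So $\alpha$ and $\beta$ are injective ring homomorphisms into an
integral domain. We call $F$ \emph{elliptic} if $\alpha F=\beta F$;
this is the formal version of the identity $F(\zeta)=F(q\zeta)$. The
elliptic elements form a subring, which contains the elements
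independent of $\zeta$. If $H\neq0$ and $HF$ are elliptic, so is $F$.

Substituting $\zeta=e^z$ turns a tame series into a Laurent series in
$z$ with coefficients in $q^s\C[[q]]$. We call a finite family $(F_a)$
of tame series \emph{modular}, with weight $w\in\Z$ and matrix $S$, if
the coefficients $f_{a,k}$ of $F_a|_{\zeta=e^z}=\sum_kf_{a,k}z^k$
converge on $\HH$ and satisfy
\begin{equation}\label{mod}
f_{a,k}(-1/\tau)=\tau^{k+w}\sum_bS_{ab}f_{b,k}(\tau).
\end{equation}
Here $S$ may be any complex matrix, and the sum over $k$ is not assumed
to converge. If $(F_a)$ and $(G_b)$ are modular, so is $(F_aG_b)$: the
weights add and the matrices are tensored.

The basic example is the Weierstrass function of the lattice
$2\pi i(\Z+\Z\tau)$,
\[
\wp=\frac1{12}+\frac{\zeta}{(\zeta-1)^2}
+\sum_{r\ge1}\frac{rq^r}{1-q^r}(\zeta^r+\zeta^{-r}-2).
\]
It is tame, and it is even in $z$ with leading term $z^{-2}$. Its other
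nonzero Laurent coefficients are Eisenstein series, and it is modular
with weight $2$ and matrix $1$. It is elliptic, because
\[
\alpha\wp=\frac1{12}+\sum_{r\ge1}
\frac{r(q_1^r+q_2^r-2q_1^rq_2^r)}{1-q_1^rq_2^r}=\beta\wp.
\]
The derivative $\wp'=\zeta\partial_\zeta\wp$ is tame, odd and modular
with weight $3$. It is elliptic too, since both $\alpha$ and $\beta$
carry $\zeta\partial_\zeta$ to $q_1\partial_{q_1}-q_2\partial_{q_2}$.

We shall use Kronecker's classical criterion: if a sequence
$(m_k)_{k\ge0}$ in a field satisfies $\det(m_{i+j})_{0\le i,j<N}=0$ for
all large $N$, then there is a nonzero polynomial $Q(t)=\sum_jQ_jt^j$
with $\sum_jQ_jm_{k+j}=0$ for all $k\ge0$.\footnote{Here is the usual
proof. Call the determinants $D_N$, with $D_0=1$, and define a linear
functional by $\Lambda(t^k)=m_k$. If $d$ is maximal with $D_d\ne0$,
there is a monic $Q$ of degree $d$ with $\Lambda(t^kQ)=0$ for $k<d$.
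Suppose that $\Lambda(t^nQ)\ne0$, with $n\ge d$ minimal. The Gram
matrix of the form $\Lambda(fg)$ in the basis
$1,\dots,t^{d-1},Q,tQ,\dots,t^{n-d}Q$ is block diagonal, and its second
block is antitriangular. So
$D_{n+1}=\pm D_d\Lambda(t^nQ)^{n-d+1}\neq0$, a contradiction.}

\begin{lemma}\label{constant}
If $(F_a)$ is a modular family with $f_{a,k}=0$ for all $a$ and all
$k<0$, then every $F_a$ is independent of $\zeta$.
\end{lemma}

\begin{proof}
The coefficients of $F_a$ have no pole at $\zeta=1$, so they are
Laurent polynomials. Write $F_a=\sum_{r\in\Z}\varphi_{a,r}(q)\zeta^r$,
and let $\ord$ denote the lowest exponent of $q$ in a series. By
tameness, $\ord\varphi_{a,r}\ge|r|-C$ for some constant $C$. Put
\[
m_{a,k}=k!\,f_{a,k}=\sum_{r\in\Z}r^k\varphi_{a,r}\qquad(k\ge0).
\]
For an $N$-tuple of indices $\mathbf a=(a_0,\dots,a_{N-1})$, let
$D_{\mathbf a}=\det(m_{a_i,i+j})_{0\le i,j<N}$. We first show that all
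the $D_{\mathbf a}$ vanish when $N$ is large.

Linearity in the rows and the Vandermonde formula give
\[
D_{\mathbf a}=\sum_{r_0,\dots,r_{N-1}\in\Z}\ \prod_{i<j}(r_j-r_i)
\prod_ir_i^{\,i}\varphi_{a_i,r_i}.
\]
Only tuples of distinct integers contribute, and for these
$\sum_i|r_i|\ge(N^2-1)/4$. Hence
\[
\ord D_{\mathbf a}\ge\nu,\qquad\text{where }\nu=(N^2-1)/4-CN.
\]
By \eqref{mod} and linearity in the rows,
\begin{equation}\label{Dmod}
D_{\mathbf a}(-1/\tau)=\tau^K\sum_{\mathbf b}
\Bigl(\prod_iS_{a_ib_i}\Bigr)D_{\mathbf b}(\tau),
\qquad\text{where }K=N(N-1)+Nw.
\end{equation}
Take $N$ so large that $\nu,K\ge0$, and put
\[
A=\max_a\sum_b|S_{ab}|,\qquad
\mu=\max_{\mathbf a}\ \sup_{\operatorname{Im}\tau\ge1/2}
|q|^{-\nu}|D_{\mathbf a}(\tau)|.
\]
Each $D_{\mathbf a}$ has the form $q^sg(q)$ with $s\ge\nu$ and $g$
holomorphic in the unit disc. By the maximum principle, $\mu$ is finite
and is attained, for some $\mathbf a$, at a point $\tau_0$ with
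$\operatorname{Im}\tau_0=\frac12$ and
$|\operatorname{Re}\tau_0|\le\frac12$. The point $\tau_1=-1/\tau_0$
satisfies $|\tau_1|\le2$ and $\operatorname{Im}\tau_1\ge1$. So
\eqref{Dmod} at $\tau_1$ gives
\[
\mu e^{-\pi\nu}=|D_{\mathbf a}(\tau_0)|\le2^KA^N\mu e^{-2\pi\nu},
\qquad\text{and thus}\qquad
\mu\le(2e^{-\pi/4})^{N^2}e^{O(N)}\mu .
\]
Since $e^\pi>16$, this forces $\mu=0$ for all large $N$.

Now fix $a$ and take $\mathbf a=(a,\dots,a)$. Kronecker's criterion,
over the field of Puiseux series in $q$, gives a polynomial $Q\ne0$
such that $\sum_rr^kQ(r)\varphi_{a,r}=0$ for all $k\ge0$. A given power
of $q$ occurs in $Q(r)\varphi_{a,r}$ for only finitely many $r$. As
Vandermonde matrices are invertible, $Q(r)\varphi_{a,r}=0$ for every
$r$. So only finitely many $\varphi_{a,r}$ are nonzero. These are then
finite $\C$-linear combinations of the $m_{a,k}$, and hence converge on
$\HH$.

It follows that $F_a(z,\tau)=\sum_r\varphi_{a,r}(\tau)e^{rz}$ is entire
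in $z$ with period $2\pi i$, and \eqref{mod} says that
$F_a(z/\tau,-1/\tau)=\tau^w\sum_bS_{ab}F_b(z,\tau)$. Therefore
$F_a(\cdot,-1/\tau)$ also has period $2\pi i/\tau$, and it is constant
by Liouville's theorem.
\end{proof}

\begin{prop}\label{elliptic}
Every member of a modular family $(F_a)$ is elliptic.
\end{prop}

\begin{proof}
Suppose first that all the $F_a$ are even in $z$. If their poles at
$z=0$ have order at most $2j$, where $j>0$, then
$(F_a-f_{a,-2j}\wp^j)$ is an even modular family with poles of order at
most $2j-2$. By induction and Lemma \ref{constant}, each $F_a$ is a
polynomial in $\wp$ with coefficients independent of $\zeta$, and so is
elliptic.

In general, put $F_a^\pm=F_a(\zeta)\pm F_a(\zeta^{-1})$. The families
$(F_a^+)$ and $(\wp'F_a^-)$ are modular and even, so their members are
elliptic. Hence so are $F_a^-$ and $F_a=\frac12(F_a^++F_a^-)$.
\end{proof}

\section{The proof of rigidity}

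In this section we suppress the associativity and unit isomorphisms and
write tensor products of modules by juxtaposition. Thus $X^n$ is the
$n$-th tensor power of $X$, and $X^0=V$.

Let $X$ be an irreducible module. Applying the symmetries of
intertwining operators \cite[Sections 5.4 and 5.5]{FHL} to $Y_{X'}$, we
get a nonzero intertwining operator of type $\binom{V'}{X'\,X}$. Since
$V'\cong V$, there is a nonzero module map $\varepsilon:X'X\to V$. As
$V$ is irreducible and $XX'$ is completely reducible, we can choose
$\eta:V\to XX'$ such that
\begin{equation}\label{loop}
\varepsilon\circ\cC_{X,X'}\circ\eta=I_V .
\end{equation}
By Schur's lemma there is a number $\lambda$ with
\begin{equation}\label{zigzag}
(I_X\boxtimes\varepsilon)\circ(\eta\boxtimes I_X)=\lambda I_X.
\end{equation}

\begin{prop}\label{nonzero}
The number $\lambda$ is not zero.
\end{prop}

\begin{proof}
Fix $n\ge0$. Let
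\[
\gamma_k=\cC_{X^k,X'}\boxtimes I:\ X^kX'X^{n+1-k}\to X'X^{n+1}
\qquad(0\le k\le n+1)
\]
be the isomorphism that moves $X'$ to the far left. For $0\le k\le n$,
define $f_k:X^n\to X'X^{n+1}$ and $g_k:X'X^{n+1}\to X^n$ by
\[
f_k=\gamma_{k+1}\circ(I_{X^k}\boxtimes\eta\boxtimes I_{X^{n-k}}),
\qquad
g_k=(I_{X^k}\boxtimes\varepsilon\boxtimes I_{X^{n-k}})
\circ\gamma_k^{-1}.
\]
By the hexagon axiom,
$\gamma_j^{-1}\gamma_l=I_{X^j}\boxtimes\cC_{X^{l-j},X'}\boxtimes I$ for
$j\le l$. In particular, \eqref{loop} gives $g_kf_k=I$. For $l>k$, put
$U=X^{l-k-1}$. Then $g_lf_k=I_{X^k}\boxtimes\phi\boxtimes I_{X^{n-l}}$,
where $\phi:UX\to XU$ is
\begin{align*}
\phi&=(I_{XU}\boxtimes\varepsilon)\circ
(I_X\boxtimes\cC_{U,X'}^{-1}\boxtimes I_X)\circ(\eta\boxtimes I_{UX})\\
&=(I_{XU}\boxtimes\varepsilon)\circ(\cC_{U,X}\boxtimes I_{X'X})\circ
(I_U\boxtimes\eta\boxtimes I_X)\\
&=\lambda\,\cC_{U,X}.
\end{align*}
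The second equality holds because, by naturality and the hexagon axiom,
\[
\eta\boxtimes I_U=\cC_{U,XX'}\circ(I_U\boxtimes\eta)
=(I_X\boxtimes\cC_{U,X'})\circ(\cC_{U,X}\boxtimes I_{X'})
\circ(I_U\boxtimes\eta).
\]

Suppose that $\lambda=0$. Then the matrix $(g_lf_k)$ is triangular with
identities on the diagonal, and hence invertible. So the $f_k$ embed
the direct sum of $n+1$ copies of $X^n$ in $X'X^{n+1}$. By induction on
$n$, this shows that $X^n\ne0$ for all $n$. Let $\ell$ denote the
length of a module, and let $B=\max_{M\in\A}\ell(X'XM)$. Then
\[
(n+1)\,\ell(X^n)\le\ell(X'XX^n)\le B\,\ell(X^n),
\]
which is false for $n=B$.
\end{proof}

\begin{thm}\label{rigid}
The tensor category of $V$-modules is rigid, and the left and right
duals of a module are given by its contragredient.
\end{thm}

\begin{proof}
Duals of finite direct sums are obtained by adding duals, so it is
enough to treat an irreducible $X$. The map
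$(\varepsilon\boxtimes I_{X'})\circ(I_{X'}\boxtimes\eta)$ is a scalar
$\lambda'$. Evaluating
$(\varepsilon\boxtimes\varepsilon)\circ
(I_{X'}\boxtimes\eta\boxtimes I_X)$
in two ways gives $\lambda'\varepsilon=\lambda\varepsilon$, so
$\lambda'=\lambda$. Hence $\varepsilon$ and $\lambda^{-1}\eta$ satisfy
both duality identities. In a braided category, a dual on one side is
also a dual on the other.
\end{proof}

\section{The twist, nondegeneracy and the main theorem}

For a $V$-module $W$, put $\theta_W=e^{2\pi iL(0)}$. Since $V$ is
$\Z$-graded, this is a natural automorphism of $W$ and $\theta_V=I_V$.

\begin{thm}\label{ribbon}
With the twist $\theta$, the $V$-modules form a ribbon category.
\end{thm}

\begin{proof}
For homogeneous $u_1$ and $u_2$, the coefficient of $x^t$ in
$\Y_\boxtimes(u_1,x)u_2$ has weight $\wt u_1+\wt u_2+t$. So Theorem
\ref{btc} gives
$\theta_{W_1\boxtimes W_2}
=\cC^2\circ(\theta_{W_1}\boxtimes\theta_{W_2})$.
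If $W$ is irreducible, then $\theta_W$ and $\theta_{W'}$ are the same
scalar. Hence $\theta_{W'}=(\theta_W)^*$ for irreducible $W$, and by
additivity for all $W$.
\end{proof}

A module $X$ is \emph{transparent} if $\cC^2$ is the identity on
$X\boxtimes W$ for every module $W$. We use the standard criterion of
Brugui\`eres \cite{Br} and M\"uger \cite{Mu} (see also
\cite[Section 8.20]{EGNO}): in a ribbon fusion category over $\C$, the
matrix of traces of the double braidings of the irreducible objects is
invertible if and only if every irreducible transparent object is
isomorphic to the unit.

So let $X$ be an irreducible transparent module, with lowest weight
$h$. By Theorem \ref{btc}, all intertwining operators of types
$\binom{W_3}{X\,W_2}$ involve only integral powers of the variable. Put
\[
T=X\boxtimes X',\qquad p=\varepsilon\circ\cC_{X,X'}:T\to V,\qquad
\E=p\circ\Y_\boxtimes .
\]
By \eqref{loop}, $p\circ\eta=I_V$. Thus $\E$ is a nonzero intertwining
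operator of type $\binom{V}{X\,X'}$. Its exponents lie in $-2h+\Z$, so
$2h\in\Z$. For an irreducible module $M$, an intertwining operator $\Y$
of type $\binom{M}{T\,M}$, and $u\in X$, $u'\in X'$, define the formal
series
\begin{equation}\label{F}
F_\Y(u,u')=\tr_M\Y\bigl(\Y_\boxtimes(\zeta^{L(0)}u,\zeta-1)u',1\bigr)
q^{L(0)-c/24}.
\end{equation}

\begin{lemma}\label{tame}
The series $\zeta^{-h}F_\Y(u,u')$ is the expansion at $\zeta=1$ of a
tame series. In particular, we may regard $F_\Y(u,u')$ as an element of
$\cR$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{duality} with $W_1=X$ and $W_2=X'$. The series
\eqref{at1}, \eqref{atinf} and \eqref{at0} are Laurent series with
integral exponents and finite principal parts at $1$, $\infty$ and $0$,
respectively. Loops in the punctured discs $0<|\zeta|<1$ and
$0<|\zeta-1|<1$, based at a common point, generate the fundamental
group of $\C\setminus\{0,1\}$. So the common analytic continuation is
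single-valued. It is therefore a rational function with no poles
outside $\{1,\infty,0\}$, and the three series are its Laurent
expansions at these points.

The order of the pole at $1$ is bounded by that of
$\Y_\boxtimes(u_1,x)u_2$ at $x=0$, independently of $m$ and $m'$. Since
$\Y_j(\zeta^{L(0)}u,\zeta)=\zeta^{L(0)}\Y_j(u,1)\zeta^{-L(0)}$ for
$j=1,4$, the coefficient of $q^{s-c/24}$ in \eqref{F} has the
expansions
\begin{align}
&\sum_t\zeta^{s-t}\tr_{M_{(s)}}P_s\Y_1(u,1)P_t\Y_2(u',1)
&&\text{at }\zeta=\infty,\label{expinf}\\
&\sum_t\zeta^{t-s}\tr_{M_{(s)}}P_s\Y_3(u',1)P_t\Y_4(u,1)
&&\text{at }\zeta=0.\label{exp0}
\end{align}
In each sum $t$ runs over the weights of a fixed module, and these are
bounded below. This gives the required bounds at $\infty$ and $0$.
\end{proof}

We write $F_M$ for $F_\Y$ when $\Y(y,x)=Y_M(p(y),x)$ for $y\in T$.

\begin{prop}\label{product}
For all $u,v\in X$ and $u',v'\in X'$, the product
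$F_V(u,u')F_V(v,v')$ is elliptic.
\end{prop}

\begin{proof}
Put $\E[u,z]=\E(e^{zL(0)}u,e^z-1)$ and $g(t)=(1+t)\log(1+t)$. The
commutator formula for the conformal vector reads
\[
[L[0],\E(u,x)]=\E(L\{g(x+t)\}u,x).
\]
For $x=e^z-1$ we have $g(x+t)=z(e^z+t)+e^zg(e^{-z}t)$, so that
\[
L\{g(x+t)\}=z\bigl(e^zL(-1)+L(0)\bigr)+e^{zL(0)}L[0]e^{-zL(0)}.
\]
Together with the $L(-1)$-derivative property, this gives
\begin{equation}\label{homog}
[L[0],\E[u,z]]=z\partial_z\E[u,z]+\E[L[0]u,z].
\end{equation}

By linearity we may assume that $u,u',v,v'$ are eigenvectors of $L[0]$.
Let $w$ be the sum of the eigenvalues of $u$ and $u'$; it lies in
$2h+\Z=\Z$. Write $\E[u,z]u'=\sum_kb_kz^k$ with $b_k\in V$. By
\eqref{homog}, $L[0]b_k=(k+w)b_k$, and by definition
\[
F_M(u,u')|_{\zeta=e^z}=\sum_kZ_M(b_k,\tau)z^k .
\]
By Theorem \ref{zhu}, these coefficients converge and satisfy
\eqref{mod}. The same holds for $v$ and $v'$. The products
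$F_M(u,u')F_N(v,v')$, for $M,N\in\A$, are tame by Lemma \ref{tame},
because $2h\in\Z$. So they form a modular family with matrix
$S\otimes S$, and Proposition \ref{elliptic} applies.
\end{proof}

\begin{lemma}\label{cyclic}
There is an intertwining operator $\cZ$ of type $\binom{X'}{T\,X'}$
such that $\alpha F_V(u,u')=\beta F_\cZ(u,u')$ for all $u\in X$ and
$u'\in X'$.
\end{lemma}

\begin{proof}
In Theorem \ref{duality}, take $M=V$ and $\Y(y,x)=Y_V(p(y),x)$. Since
$X'\boxtimes V\cong X'$, we obtain $\Y_1$ of type $\binom{V}{X\,X'}$
and $\Y_2$ of type $\binom{X'}{X'\,V}$. Now apply the theorem again,
with $M=X'$, $\Y_3=\Y_2$ and $\Y_4=\Y_1$, and let $\cZ$ be the
resulting operator in \eqref{at1}. By \eqref{expinf} and \eqref{exp0},
\begin{align*}
\alpha F_V(u,u')&=(q_1q_2)^{-c/24}
\tr_V\Y_1(u,1)q_2^{L(0)}\Y_2(u',1)q_1^{L(0)},\\
\beta F_\cZ(u,u')&=(q_1q_2)^{-c/24}
\tr_{X'}\Y_2(u',1)q_1^{L(0)}\Y_1(u,1)q_2^{L(0)}.
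\end{align*}
The coefficients of $q_1^sq_2^t$ in the two traces agree, because they
are the traces of the two compositions of a pair of linear maps between
the finite-dimensional spaces $V_{(s)}$ and $X'_{(t)}$.
\end{proof}

\begin{thm}\label{nondeg}
Every irreducible transparent module $X$ is isomorphic to $V$.
Consequently, the ribbon category of $V$-modules is nondegenerate.
\end{thm}

\begin{proof}
By Lemma \ref{cyclic} and Proposition \ref{product},
\[
\beta\bigl(F_\cZ(u,u')F_\cZ(v,v')\bigr)
=\alpha\bigl(F_V(u,u')F_V(v,v')\bigr)
=\beta\bigl(F_V(u,u')F_V(v,v')\bigr).
\]
Since $\beta$ is injective,
$F_\cZ(u,u')F_\cZ(v,v')=F_V(u,u')F_V(v,v')$ in the integral domain
$\cR$. The coefficients of $\E$ span $V$ and $Z_V\neq0$, so we can fix
$v,v'$ with $F_V(v,v')\ne0$. Taking $(u,u')=(v,v')$ gives
$F_\cZ(v,v')=\pm F_V(v,v')$. Hence $F_\cZ(u,u')=\pm F_V(u,u')$ for all
$u$ and $u'$, with a fixed sign.

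Take $u$ homogeneous, cancel $\zeta^{\wt u}$ in \eqref{F}, and compare
the coefficients of the powers of $\zeta-1$. Since the coefficients of
$\Y_\boxtimes$ span $T$, we obtain
\[
\tr_{X'}\cZ(y,1)q^{L(0)-c/24}=\pm Z_V(p(y),\tau)
\qquad\text{for all }y\in T.
\]
Now $\cZ(\eta(\cdot),x)$ is an intertwining operator of type
$\binom{X'}{V\,X'}$, so by Schur's lemma it equals $\kappa Y_{X'}$ for
some $\kappa\in\C$. Putting $y=\eta(b)$, we get
\[
\kappa Z_{X'}(b,\tau)=\pm Z_V(b,\tau)\qquad\text{for all }b\in V.
\]
The linear independence in Theorem \ref{zhu} forces $X'\cong V$, and so
$X\cong V'\cong V$.
\end{proof}

Theorems \ref{rigid}, \ref{ribbon} and \ref{nondeg} together give the
main theorem of \cite{H6}.

\begin{thm}
For every simple vertex operator algebra $V$ satisfying Conditions 1--3
of Section 1, the Huang--Lepowsky braided tensor category of
$V$-modules, with contragredients as duals and with twist
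$e^{2\pi iL(0)}$, is a modular tensor category.
\end{thm}

\begin{rema}
The formula for dimensions in \cite{H6} also follows. Let $X$ be any
irreducible module, with lowest weight $h$, and put
$\varepsilon'=\varepsilon\circ\cC_{X,X'}\circ
(\theta_X\boxtimes I_{X'})$.
The vacuum-to-vacuum entry of the fusing matrix, with respect to
$\varepsilon$ and $\varepsilon'$, is the number $\Phi$ such that
$I_X\boxtimes\varepsilon-\Phi\,(\varepsilon'\boxtimes I_X)$ vanishes on
the summand $\eta(V)\boxtimes X$ of $X\boxtimes X'\boxtimes X$. By
\eqref{loop} and \eqref{zigzag}, $\lambda=e^{2\pi ih}\Phi$. So the
categorical dimension of $X$ is
$\varepsilon'\circ\lambda^{-1}\eta=e^{2\pi ih}/\lambda=1/\Phi$. On the
other hand, we have neither used nor reproved the result of
\cite{H5,H6} that Zhu's matrix $S$ is proportional to the matrix of
traces of the double braidings.
\end{rema}

\end{document}
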